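\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\ig}{\mathfrak{i}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gp}{\widehat{\mathfrak g}^{\,+}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
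\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf Completeness of the higher Hamiltonians\\ of the trigonometric Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any simple Lie algebra and for $\gl_N$, we show that the centralizer of the
quadratic trigonometric Gaudin Hamiltonians is commutative. For $\gl_N$ it is
generated by the Cartan subalgebra and the Hamiltonians of Molev and Ragoucy.
Under an explicit condition on the twist, which holds for their models, it
remains maximal commutative on every tensor product of finite-dimensional
irreducible modules at distinct nonzero points. The condition cannot be omitted.
We also describe the spectrum by opers.
\end{abstract}

\section{Introduction}
\label{sec:int}

Higher Hamiltonians of the rational Gaudin model for a simple Lie algebra $\g$
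were obtained by Feigin, Frenkel and Reshetikhin~\cite{ffr} from the center at the
critical level; for explicit formulas in type $A$ see Talalaev~\cite{t}. This
family is complete in two senses. It generates the whole centralizer of the
quadratic Hamiltonian in $\U(t^{-1}\g[t^{-1}])$~\cite{r:u}. It also has a cyclic
vector in the space of singular vectors of any tensor product of
finite-dimensional irreducible modules, for all distinct positions of the sites.
The second property is due to Mukhin, Tarasov and Varchenko~\cite{mtv:s} for
$\gl_N$ and to Rybnikov~\cite{r:b} in general.

The trigonometric model, studied by Jur\v{c}o~\cite{j}, is built on the Lie algebra
$\gp=\bg^+\oplus t^{-1}\g[t^{-1}]$, where $\bg^+$ is a Borel subalgebra. It depends
on a weight $\xi$, called the {\em twist}. The main theorem of Molev and
Ragoucy~\cite{mr} gives an explicit commuting family in $\U(\gp)$ for $\g=\gl_N$
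and $\xi=0$, and they obtain a second family for $\xi=-\rho$. Ilin, Kamnitzer and
Rybnikov~\cite{ikr} later constructed commuting families for all simple $\g$, whose
images in $\U(\g)^{\ot n}$ have the largest possible transcendence degree. They
proved that a cyclic vector exists for {\em generic} twists, and that the spectrum
is then simple under certain reality conditions; see also \cite[Sec.~6]{kr}. Their
argument lets the twist tend to infinity, so it does not apply to a prescribed value
such as $0$ or $-\rho$. Some special modules in type $A$ can be approached through the
duality with the $XXX$ model; see \cite{fru}, \cite{mtv:y}.

We prove both forms of completeness for the trigonometric model. For every $\g$ and
every twist, the centralizer of the quadratic Hamiltonians in $\U(\g[t^{-1}])$ is a
polynomial algebra (Theorem~\ref{thm:cent}). As a consequence, the commutative
subalgebra of \cite{mr} becomes maximal once the Cartan subalgebra is adjoined, and it
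then coincides with the one given by the construction of \cite{ikr}. Our main result,
Theorem~\ref{thm:cyc}, states that maximal commutativity persists on all tensor
products of finite-dimensional irreducible modules, at all distinct nonzero points,
under an explicit condition on the twist. The condition holds for all dominant,
antidominant and imaginary twists, and so for both models of \cite{mr}.

One could hope that no condition is needed. For $\gl_N$ this is true if and only if
$N\leqslant 3$ (Proposition~\ref{prop:sharp}). In the last section we identify the joint
eigenvalues with opers, with no genericity assumption. A description of this kind was
expected; see \cite{efk} and the introduction to \cite{ikr}.

The main outside ingredient is the theorem of Feigin, Frenkel and
Rybnikov~\cite{ffry} on the shift of argument subalgebra of a principal nilpotent
element. The idea of deducing cyclicity from that theorem and then separating central
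characters is taken from \cite{r:b}. We apply it to Whittaker coinvariants and combine
it with the dynamical Weyl group of \cite{ev}, \cite{tv}.

\section{Trigonometric Gaudin model with a twist}
\label{sec:model}

Let $\g=\n^-\oplus\h\oplus\n^+$ be a complex simple Lie algebra or $\gl_N$. We write
$x=x^-+x^0+x^+$ for the components of $x\in\g$ and set $\bg^\pm=\h\oplus\n^\pm$. Let
$\De=\De^+\sqcup\De^-$ be the root system, $W$ the Weyl group and $\rho$ the half-sum of
the positive roots. We identify $\g$ with $\g^*$ by an invariant form $(\ ,\ )$, which is
a nonzero real multiple of the Killing form, or the trace form for $\gl_N$. Let
$P_1,\dots,P_r$ be homogeneous free generators of $\Sr(\g)^\g$, of degrees
$d_1,\dots,d_r$. We put $x[k]=x\,t^k$ and identify $x[0]$ with $x$.

Fix $\xi\in\h^*$ and dual bases $\{J_b\}$, $\{J^b\}$ of $\g$. Define power series with
coefficients in $\U(\gp)$ by
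\begin{equation}\label{cur}
x(u)=\xi(x^0)+\tfrac12\,x^0+x^++\sum_{k\geqslant1}x[-k]\,u^k,
\qquad Q(u)=\sum_b J_b(u)\,J^b(u).
\end{equation}
The coefficients of $Q(u)$ are the {\em quadratic Hamiltonians}. We denote by
$\Ac_\xi$ their centralizer in $\U(\g[t^{-1}])$.

Symbols will be taken with respect to the Poincar\'e--Birkhoff--Witt filtration. Let
$L(u)$ be the $\g$-valued series over $\Sr(\gp)$ such that
\[
\big(x,L(u)\big)=\tfrac12\,x^0+x^++\sum_{k\geqslant1}x[-k]\,u^k,
\]
and let $P_{jk}\in\Sr(\gp)$ be the coefficient of $u^k$ in $P_j\big(L(u)\big)$.

\begin{thm}\label{thm:cent}
For every $\xi$ the algebra $\Ac_\xi$ is commutative and lies in $\U(\gp)$. It contains
elements with the symbols $P_{jk}$ for $1\leqslant j\leqslant r$ and $k\geqslant1$. Any
such elements, together with a basis of $\h$, are algebraically independent generators
of $\Ac_\xi$.
\end{thm}

Thus $\Ac_\xi$ is the unique maximal commutative subalgebra of $\U(\g[t^{-1}])$ containing
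the quadratic Hamiltonians.

To compare with \cite{mr}, take $\g=\gl_N$ and $\xi\in\{0,-\rho\}$. Put
$E(u)=[E_{ij}(u)]$ and $\Lc=2u\,\partial_u+2E(u)$, and define differential operators
$\theta_m$ by
\begin{gather*}
\sum_{m\geqslant1}\theta_m\,y^m=\sum_{s\geqslant1}y^s\,
\tr_{1,\dots,s}T_{s-1\,s}(y)\cdots T_{12}(y)\,\Lc_1\cdots\Lc_s,\\
T(y)=\sum_i e_{ii}\ot e_{ii}+\frac1{1-y}\sum_{i<j}e_{ij}\ot e_{ji}
+\frac1{1+y}\sum_{i>j}e_{ij}\ot e_{ji}.
\end{gather*}
Here the $e_{ij}$ are matrix units, and the subscripts of $T$ and $\Lc$ label copies of
$\End\CC^N$. By \cite[Theorem~2.1 and Corollary~3.4]{mr}, all coefficients of these
operators commute. Let $\theta_m(u)$ be the term of $\theta_m$ which is free of
$\partial_u$.

\begin{cor}\label{cor:mr}
The elements $E_{11},\dots,E_{NN}$ and the coefficients of the positive powers of $u$ in
$\theta_1(u),\dots,\theta_N(u)$ freely generate the maximal commutative subalgebra
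$\Ac_\xi$.
\end{cor}

\begin{proof}
We have $\theta_1(u)=2\tr E(u)$ and $\theta_2(u)=4\,Q(u)+4u\tr E(u)'$. So the commutative
algebra of \cite{mr} contains the quadratic Hamiltonians and therefore lies in $\Ac_\xi$.
The symbol of $\theta_m(u)$ is $2^m\tr L(u)^m$, and Theorem~\ref{thm:cent} applies.
\end{proof}

Now let $\g$ and $\xi$ be arbitrary again. Take finite-dimensional irreducible
$\g$-modules $V_{\la_1},\dots,V_{\la_n}$ and any distinct nonzero complex numbers
$a_1,\dots,a_n$. The loop algebra acts on
\[
V=V_{\la_1}\ot\dots\ot V_{\la_n}\qquad\text{by}\qquad
x[k]\mapsto\sum_{i=1}^n a_i^k\,x^{(i)},
\]
and $\Ac_\xi$ preserves each weight space $V[\mu]$. Introduce the set of {\em resonant roots}
\[
\De(\xi,\mu)=\big\{\al\in\De\ \big|\
\langle\xi+\mu/2,\al^\vee\rangle\ \text{ and }\ \langle\xi-\mu/2,\al^\vee\rangle\
\text{ are both positive integers}\big\}.
\]

\begin{thm}\label{thm:cyc}
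Let $\mu$ be a weight of $V$.
\begin{enumerate}[\rm(i)]
\item If $\De(\xi,\mu)\subset\De^-$, then the $\Ac_\xi$-module $V[\mu]$ is cyclic.
\item If $\De(\xi,\mu)\subset\De^+$, then its dual is cyclic. Equivalently, every joint
eigenspace of $\Ac_\xi$ in $V[\mu]$ is one-dimensional.
\end{enumerate}
In either case the image of $\Ac_\xi$ is a maximal commutative subalgebra of
$\End V[\mu]$, of dimension $\dim V[\mu]$.
\end{thm}

A resonant root satisfies $\langle\xi,\al^\vee\rangle\in\{1,\frac32,2,\dots\}$. Hence (i)
applies to all $V$ and $\mu$ if no positive root takes such a value, and (ii) applies if no
negative root does. Since $\h\subset\Ac_\xi$, the conclusions then hold for the whole of
$V$. For instance, $V$ is cyclic for $\xi=-\rho$. For $\xi=0$ there are no resonant roots,
so $V$ is the regular representation of a Frobenius algebra. This property is called
{\em perfect integrability} in \cite{l}.

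The next corollary removes the genericity assumption from the corresponding result of
\cite{ikr} for distinct points on the unit circle. It includes the case $\xi=0$.

\begin{cor}\label{cor:simple}
If $|a_1|=\dots=|a_n|=1$ and $\re\langle\xi,\al^\vee\rangle=0$ for all roots $\al$, then
$\Ac_\xi$ is diagonalizable on $V$ with simple spectrum.
\end{cor}

Some restriction on the twist in Theorem~\ref{thm:cyc} is unavoidable.

\begin{prop}\label{prop:sharp}
Let $\g=\gl_N$. If $N\leqslant3$, then the image of $\Ac_\xi$ in $\End V$ is maximal
commutative for all $\xi$, $V$ and $a_i$. If $N\geqslant4$, this fails for
$\xi=(1,0,1,0,\dots,0)$, $V=\CC^N\ot(\CC^N)^*$ and all distinct nonzero $a_1,a_2$.
\end{prop}

In particular, the hypothesis of Theorem~\ref{thm:cyc} is not always necessary. We do not
determine the exact set of exceptional twists.

In the proofs of the theorems and of Corollary~\ref{cor:simple} we assume that $\g$ is simple.
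The case of $\gl_N$ follows from that of $\sll_N$, because the scalar matrices contribute
central polynomial generators which act on $V$ by scalars.

\section{Proof of Theorem~\ref{thm:cent}}
\label{sec:cent}

We first recall the rational model \cite{ff}, \cite{ffr}, in the conventions of
\cite[Sec.~2]{r:b}. There exist $\g$-invariant elements
$S_1,\dots,S_r\in\U(t^{-1}\g[t^{-1}])$ with the following properties. The element $S_j$ is
homogeneous of degree $d_j$ for the grading $\deg x[-m]=m$, and its symbol is $P_j$ written in
the variables $x[-1]$. Put $a_0=0$, and let $S_j(u)$ be the image of $S_j$ under the homomorphism
\begin{equation}\label{ev}
x[-m]\mapsto\sum_{i=0}^n\frac{x^{(i)}}{(u-a_i)^m}.
\end{equation}
Then the values of the rational functions $S_j(u)$ generate a commutative subalgebra $\Gc$ of
\[
\Uc=\big(\U(\g)\ot\U(\g)^{\ot n}\big)^\g .
\]
We may take $S_1=\sum_bJ_b[-1]\,J^b[-1]$.

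The universal form of \eqref{ev} is
\begin{equation}\label{univ}
x[-m]\mapsto u^{-m}\,x\ot1+1\ot x\,(u-t)^{-m},
\end{equation}
with $(u-t)^{-m}$ expanded in nonnegative powers of $u$. It turns $(-u)^{d_j}S_j(u)$ into a
power series over $\U(\g)\ot\U(t^{-1}\g[t^{-1}])$. The coefficients of these series commute.
Indeed, any finite-dimensional subspace of the loop algebra embeds into $\g^{\oplus n}$ under
evaluation at sufficiently many points. By the Poincar\'e--Birkhoff--Witt theorem, the evaluation
maps therefore separate the elements of its enveloping algebra.

We now remove the factor at the origin. This is the reduction used in \cite{ikr}, with an extra
character that will be needed in Section~\ref{sec:cyc}. For $\eta\in\h^*$ let $M(\eta)$ be the
{\em lowest} weight Verma module, generated by a vector $v$ with
\[
\n^-v=0,\qquad h\,v=(\rho-\eta)(h)\,v\quad\text{for }h\in\h.
\]
The modules $M(\eta)$ and $M(\eta')$ have the same central character if and only if
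$\eta'\in W\eta$. Fix a principal $\sll_2$-triple $e,\,2\rho^\vee,\,f$ with $f\in\n^-$, and set
$\chi(x)=(f,x)$. Then $\chi$ vanishes on $\bg^-$ and on the root spaces of non-simple positive roots.

Let $B$ be an algebra with a homomorphism $\U(\g)\to B$, and let $c\in\CC$. Under the diagonal
action, $M(\eta)\ot B$ is freely generated over $\U(\n^+)$ by the subspace $v\ot B$. So its
quotient by the images of all operators $x-c\,\chi(x)$ with $x\in\n^+$ is identified with $B$.
The algebra $(\U(\g)\ot B)^\g$ acts on this quotient and commutes with right multiplication by
$B$. This gives a homomorphism
\[
\psi^c_\eta:\big(\U(\g)\ot B\big)^\g\to B.
\]
It is the restriction of the linear map which vanishes on $\U(\g)\n^-\ot B$ and satisfies
\begin{equation}\label{psi}
x_1\cdots x_k\,p\ot b\ \mapsto\
p(\rho-\eta)\,\big(c\chi(x_k)-x_k\big)\cdots\big(c\chi(x_1)-x_1\big)\,b
\end{equation}
for $x_i\in\n^+$, $p\in\U(\h)$ and $b\in B$.

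Write $\psi_\eta=\psi^0_\eta$. Its values on invariants commute with $\h$ and depend polynomially
on $\eta$. Hence the substitution $\eta(h)\mapsto\xi(h)+h/2$, for $h\in\h$, produces another
homomorphism $\Psi_\xi:(\U(\g)\ot B)^\g\to B$. Take $B=\U(\g[t^{-1}])$ and set
\[
H_j(u)=\sum_{k\geqslant0}H_{jk}\,u^k=\Psi_\xi\big((-u)^{d_j}S_j(u)\big).
\]

\begin{lem}\label{lem:H}
The elements $H_{jk}$ lie in $\U(\gp)$ and commute with each other and with $\h$. The symbol of
$H_{jk}$ is $P_{jk}$, and $H_1(u)=Q(u)-(\rho,\rho)$.
\end{lem}

\begin{proof}
The first claim follows from the construction and \eqref{psi}. Put
$x^>=\sum_{k\geqslant1}x[-k]\,u^k$. The map \eqref{univ} sends $-u\,x[-1]$ to $-x\ot1+1\ot x^>$.
On symbols, $\Psi_\xi$ replaces $x\ot1$ by $-x^+-x^0/2$, which proves the second claim.

Choose root vectors with $(x_\al,x_{-\al})=1$. The Casimir element acts on $M(\eta)$ as
$(\eta,\eta)-(\rho,\rho)$, so
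\[
\psi_\eta\big(u^2S_1(u)\big)=(\eta,\eta)-(\rho,\rho)+2(\eta-\rho)^>
+2\sum_{\al\in\De^+}x_\al\,x_{-\al}^>+\sum_bJ_b^>\,(J^b)^>.
\]
Since $[x_\al,x^>_{-\al}]=\al^>$, we have
\[
2\sum_{\al\in\De^+}x_\al\,x^>_{-\al}-2\rho^>
=\sum_{\al\in\De^+}\big(x_\al\,x^>_{-\al}+x^>_{-\al}\,x_\al\big).
\]
After the substitution for $\eta$, comparison with \eqref{cur} gives the last claim.
\end{proof}

Let $q_m$ be the coefficient of $u^m$ in $\frac12\big(L(u),L(u)\big)$.

\begin{lem}\label{lem:poisson}
A basis of $\h$ and the elements $P_{jk}$ with $k\geqslant1$ are algebraically independent.
Every element of $\Sr(\g[t^{-1}])$ which Poisson commutes with all $q_m$ is a polynomial in them.
\end{lem}

\begin{proof}
Let $(A,B)_0$ denote the constant term in $t$ of $(A,B)$. Every linear functional on $\g[t^{-1}]$
can be written uniquely as $(L+Z,\,\cdot\,)_0$, where
\[
L=\sum_{k\geqslant0}L_k\,t^k\in\bg^-\oplus t\,\g[[t]],\qquad Z=L_0^0+Y,\qquad Y\in\n^+.
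\]
At this point the series $L(u)$ takes the value $\sum_kL_k\,u^k$. For $m\geqslant1$ the
differential of $q_m$ is
\[
dq_m=\sum_{k=1}^mL_{m-k}\,t^{-k}+L_m^++\tfrac12L_m^0=t^{-m}L-R_m,
\]
where $R_m=L_m^-+\frac12L_m^0+\sum_{k\geqslant1}L_{m+k}\,t^k$. Negative powers of $t$ pair trivially
with $\g[t^{-1}]$, so for any polynomial $G$ we get
\[
\{q_m,G\}=\big([L+Z,dq_m],\,dG\big)_0=\big([R_m,L]+[Z,L_m^++\tfrac12L^0_m],\,dG\big)_0 .
\]
The first commutator on the right lies in $\n^-\oplus t\,\g[[t]]$ and the second in $\n^+$. Hence
$\{q_m,G\}$ is the derivative of $G$ along the vector field
\[
\delta L=[R_m,L],\qquad \delta Y=[Z,L_m^++\tfrac12L_m^0].
\]

Suppose that $G$ depends only on $Y,L_0,\dots,L_K$ and that $\{q_m,G\}=0$ for some $m>K$. Then
$L_m^+\in\n^+$ and $R_m\in\bg^-\oplus t\,\g[[t]]$ can be chosen freely without changing the arguments
of $G$. First take $R_m=0$. The operator ${\rm ad}\,Z$ is invertible on $\n^+$ when $L_0^0$ is regular,
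so $G$ does not depend on $Y$. Thus $G$ is a function on the Lie algebra
\[
\ig=\big(\bg^-\oplus t\,\g[t]\big)/t^{K+1}\g[t].
\]
Letting $R_m$ vary, we find that $G$ is invariant under the adjoint action of a connected algebraic
group $I$ with Lie algebra $\ig$.

The functions $L_0^0$ and $P_{jk}$ with $1\leqslant k\leqslant K$ are $I$-invariant. We show that they
freely generate the invariants by the usual argument with a Kostant section; cf.\ \cite{f}. Let $\g^e$
be the centralizer of $e$, and put
\[
\Sigma=\{f+h+s_1t+\dots+s_Kt^K\mid h\in\h,\ s_k\in\g^e\}.
\]
Choose a basis $b_1,\dots,b_r$ of $\g^e$ with $[\rho^\vee,b_l]=(d_l-1)\,b_l$. Conjugation by the
one-parameter group of $\rho^\vee$ shows that $dP_j(f+h)(b_l)$ is homogeneous in $h$ of degree
$d_j-d_l$. The determinant of this $r\times r$ matrix is therefore independent of $h$. It is nonzero,
since the $P_j$ are coordinates on $f+\g^e$ by \cite{k}. On $\Sigma$ we have
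\[
P_{jk}=dP_j(f+h)(s_k)+\text{a polynomial in }h,s_1,\dots,s_{k-1}.
\]
So our functions restrict to free generators of $\CC[\Sigma]$.

It remains to check that $I\cdot\Sigma$ is dense in $\ig$. Let $h$ be regular. Then $[\n^-,f+h]=\n^-$.
The space $[\g,f+h]$ has codimension $r$ and is annihilated by all $dP_j(f+h)$, so it is complementary
to $\g^e$. Hence the action map $I\times\Sigma\to\ig$ is a submersion at $(1,f+h)$.
\end{proof}

By Lemma~\ref{lem:H}, the algebra $\Ac_\xi$ contains $\h$ and all $H_{jk}$. The symbol of any
$X\in\Ac_\xi$ Poisson commutes with all $q_m$. By Lemma~\ref{lem:poisson}, we can lower the degree of $X$
by subtracting a polynomial in $\h$ and the $H_{jk}$ with $k\geqslant1$. By induction these elements
generate $\Ac_\xi$, which is therefore commutative and contained in $\U(\gp)$. They are algebraically
independent because their symbols are. The same argument applies to any elements of $\Ac_\xi$ with these
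symbols. This proves Theorem~\ref{thm:cent}.

\section{Proof of Theorem~\ref{thm:cyc}}
\label{sec:cyc}

From now on we use the parameters
\[
\eta=\xi+\mu/2,\qquad \eta'=\xi-\mu/2 .
\]
Let $V(\eta,\eta')$ be the space $V[\mu]$, where $\mu=\eta-\eta'$, with the action of $\Uc$ through
$\psi_\eta$. It is the component of weight $\rho-\eta'$ in the $\n^+$-coinvariants of $M(\eta)\ot V$.
The series $H_j(u)$ acts on $V[\mu]$ as the Taylor expansion of the rational function
$\psi_\eta\big((-u)^{d_j}S_j(u)\big)$. By Theorem~\ref{thm:cent}, the image of $\Ac_\xi$ in
$\End V[\mu]$ therefore equals the image of $\Gc$ in $\End V(\eta,\eta')$.

Let $\wt V(\eta)$ be the whole space $V$ with the action of $\Uc$ through $\psi^1_\eta$. These are the
Whittaker coinvariants of $M(\eta)\ot V$. Call $\langle\nu,\rho^\vee\rangle$ the {\em height} of a weight
$\nu$. Every $X\in\Uc$ has weight zero, so \eqref{psi} gives
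\begin{equation}\label{tri}
\psi^c_\eta(X)=\psi_\eta(X)+c\,X_1+c^2X_2+\cdots,
\qquad\text{where $X_l$ lowers the height by $l$.}
\end{equation}

Write the image of $S_j$ under the homomorphism $x[-m]\mapsto x\,z^{-m}+\delta_{m1}\,\chi(x)$ as
$\sum_{k=1}^{d_j}F_{jk}\,z^{-k}$; its constant term is $P_j(f)=0$. The elements $F_{jk}$ generate the
{\em shift of argument subalgebra} of $\U(\g)$ associated with $f$. By
\cite[Corollary~2 and its proof]{ffry}, every finite-dimensional irreducible module $V_\la$ is cyclic over
this subalgebra, whose image in $\End V_\la$ is Gorenstein. Consequently, the dual space is cyclic under
the transposed operators.

\begin{lem}\label{lem:whit}
For every $\eta\in\h^*$ the $\Gc$-module $\wt V(\eta)$ and its dual are cyclic.
\end{lem}

\begin{proof}
Fix $i\geqslant1$ and $1\leqslant k\leqslant d_j$, and let $X\in\Gc$ be the coefficient of $(u-a_i)^{-k}$
in the Laurent expansion of $S_j(u)$ at $a_i$. The map \eqref{ev} distributes the factors $x[-m]$ of each
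monomial of $S_j$ among the sites $0,\dots,n$. In a term contributing to $X$, the factors at the site $i$
have total degree at least $k$. So at most $d_j-k$ factors go to the site $0$. If there are exactly $d_j-k$
of them, then each has $m=1$, and all other factors go to the site $i$.

By \eqref{psi}, a product $x_1\cdots x_l$ of elements of $\g$ at the site $0$ contributes
$c^l\chi(x_1)\cdots\chi(x_l)$ plus lower powers of $c$. Thus in \eqref{tri} we have
\[
X_{d_j-k}=a_i^{\,k-d_j}F_{jk}^{(i)},\qquad X_l=0\quad\text{for }l>d_j-k,
\]
where $X_0=\psi_\eta(X)$. It follows that in $\End V$
\[
\lim_{\tau\to+0}\ \tau^{d_j-k}\;\tau^{\rho^\vee}\psi_\eta^1(X)\,\tau^{-\rho^\vee}
=a_i^{\,k-d_j}F^{(i)}_{jk}.
\]
The operators $F^{(i)}_{jk}$ have a cyclic vector in $V$, and their transposes have one in $V^*$. Having a
cyclic vector is an open condition on a finite tuple of operators. It is preserved by rescaling the
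operators and by simultaneous conjugation. The lemma follows.
\end{proof}

\begin{lem}\label{lem:ext}
If $\re\langle\eta',\al^\vee\rangle\leqslant0$ for all $\al\in\De^+$, then $V(\eta,\eta')$ is a quotient of
$\wt V(\eta)$. If $\re\langle\eta',\al^\vee\rangle\geqslant0$ for all $\al\in\De^+$, then it is isomorphic
to a submodule of $\wt V(\eta)$.
\end{lem}

\begin{proof}
By \eqref{tri}, the sums of the weight spaces of height at most $l$ form a filtration of $\wt V(\eta)$ by
$\Uc$-submodules, and
\begin{equation}\label{gr}
{\rm gr}\,\wt V(\eta)=\bigoplus_\nu V(\eta,\eta-\nu).
\end{equation}
The center of the diagonal copy of $\U(\g)$ is central in $\Uc$. Each of its elements lies in
$\U(\h)+\n^+\U(\g)\,\n^-$, and so acts on $V(\eta,\eta-\nu)$ by the same scalar as on $M(\eta-\nu)$.

Let $V'\subset\wt V(\eta)$ be the generalized eigenspace for the central character of $M(\eta')$. It is a
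direct summand, and ${\rm gr}\,V'$ is the sum of the terms of \eqref{gr} with $\eta-\nu\in W\eta'$. If
$\eta-\nu=w\eta'$, then $\mu-\nu=w\eta'-\eta'$. Under the first hypothesis, taking real parts shows that
$\mu-\nu$ is a nonnegative combination of simple roots. So $\mu$ has strictly greater height than every other
such $\nu$, and $V(\eta,\eta')$ is the top quotient of $V'$. Under the second hypothesis $\mu$ has strictly
smaller height, and $V(\eta,\eta')$ is the first nonzero term of the filtration of $V'$.
\end{proof}

To reach these two chambers we use the dynamical Weyl group \cite{ev}, \cite{tv}. We need its exact zeros
and poles on coinvariants, so we include the calculation.

\begin{lem}\label{lem:refl}
Let $\al$ be a simple root and $s$ the corresponding reflection. If neither $\al$ nor $-\al$ belongs to
$\De(\xi,\mu)$, then the $\Uc$-modules $V(\eta,\eta')$ and $V(s\eta,s\eta')$ are isomorphic.
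\end{lem}

\begin{proof}
Put $x=\langle\eta,\al^\vee\rangle$, $y=\langle\eta',\al^\vee\rangle$ and
$m=y-x=-\langle\mu,\al^\vee\rangle$. Interchanging the two modules if necessary, assume that $m\geqslant0$.
The hypothesis then says that $x$ is not a positive integer and $y$ is not a negative integer. Let
$e_\al,\al^\vee,f_\al$ be the $\sll_2$-triple of $\al$. Define $D:V[\mu]\to V[\mu]$ and
$C:V[\mu]\to V[s\mu]$ by
\[
D=\sum_{l\geqslant0}\frac{e_\al^l\,f_\al^l}{l!\,(x-1)\cdots(x-l)},\qquad
C=\sum_{l\geqslant0}\frac{(-1)^l\,e_\al^{m+l}f_\al^l}{l!\,(m+l)!}.
\]
Consider the part of $V[\mu]$ lying in the $\sll_2$-isotypic component of highest weight $m+2p$. There
$e_\al^lf_\al^l$ acts as $(-1)^l(-p)_l\,(p+m+1)_l$, where $(z)_l=z(z+1)\cdots(z+l-1)$. By the
Chu--Vandermonde identity, on this part
\[
D=\prod_{l=1}^p\frac{y+l}{x-l},\qquad C=\frac{(-1)^p\,p!}{(m+p)!}\;e_\al^m .
\]
Hence $C$ is bijective, and under our hypothesis $D$ is defined and invertible. It suffices to prove that
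\begin{equation}\label{intw}
\psi_\eta(X)\,D\,C^{-1}=D\,C^{-1}\,\psi_{s\eta}(X)\qquad\text{on }V[s\mu]
\end{equation}
for all $X\in\Uc$. For fixed $\mu$ both sides are rational in $\eta$. So it is enough to verify \eqref{intw}
on the Zariski dense set where $x$ is a sufficiently large positive integer.

For such $\eta$ the vector $e_\al^xv$ generates a submodule $M(s\eta)\subset M(\eta)$. Take the coinvariants
of $M(s\eta)\ot V$ and of $M(\eta)\ot V$ with respect to the sum of the root spaces of
$\De^+\setminus\{\al\}$. We obtain $\sll_2$-modules
\[
\overline N=\CC[e_\al]\,e_\al^xv\ot V\ \subset\ \overline M=\CC[e_\al]\,v\ot V
\]
with compatible actions of $\Uc$ commuting with $\sll_2$ and $\h$. Their projections to the
$\n^+$-coinvariants are
\[
\pi':e_\al^{x+l}v\ot w\mapsto(-e_\al)^lw,\qquad \pi:e_\al^lv\ot w\mapsto(-e_\al)^lw .
\]
The vectors of weight $\rho-\eta'$ in $\overline M$ annihilated by $f_\al$ form a $\Uc$-module. Since
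$f_\al e_\al^lv=l(x-l)\,e_\al^{l-1}v$, they are exactly the vectors
\[
\widehat w=\sum_{l\geqslant0}e_\al^lv\ot w_l,\qquad
w_l=\frac{(-1)^lf_\al^l\,w}{l!\,(x-1)\cdots(x-l)},\qquad w\in V[\mu].
\]
We have $\pi(\widehat w)=Dw$. The module $\overline M/\overline N$ is finite-dimensional, and $\widehat w$
is a lowest vector of $\sll_2$-weight $1-y$. Therefore $e_\al^y\,\widehat w\in\overline N$. The binomial
formula gives
\begin{align*}
\pi'(e_\al^y\,\widehat w)
&=\sum_{l\geqslant0}\ \sum_{i=0}^{l+m}(-1)^{l+m-i}\binom yi\,e_\al^{l+m}w_l\\
&=\sum_{l\geqslant0}\binom{y-1}{l+m}\,e_\al^{l+m}w_l=(x)_m\,Cw .
\end{align*}
Both $\pi$ and $\pi'\circ e_\al^y$ commute with $\Uc$, and \eqref{intw} follows.
\end{proof}

Suppose now that $\De(\xi,\mu)\subset\De^-$. If $\re\langle\eta',\al^\vee\rangle>0$ for a simple root $\al$,
then neither $\al$ nor $-\al$ is resonant. By Lemma~\ref{lem:refl} we may replace $(\xi,\mu)$ by
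$(s\xi,s\mu)$. The new resonant set $s\,\De(\xi,\mu)$ still lies in $\De^-$, because $s$ permutes
$\De^-\setminus\{-\al\}$. The number of $\beta\in\De^+$ with $\re\langle\eta',\beta^\vee\rangle>0$ drops by
one. After finitely many steps we reach the first case of Lemma~\ref{lem:ext}, and (i) follows from
Lemma~\ref{lem:whit}.

If $\De(\xi,\mu)\subset\De^+$, we reflect instead in the simple roots with
$\re\langle\eta',\al^\vee\rangle<0$ and reach the second case of Lemma~\ref{lem:ext}. The dual of
$V(\eta,\eta')$ is then a quotient of the dual of $\wt V(\eta)$, which gives (ii). The reformulation in terms
of eigenspaces is Nakayama's lemma.

Finally, a faithful cyclic module over a commutative algebra is its regular representation, and every
endomorphism of that module comes from the algebra. Applied to $V[\mu]$ or to its dual, this proves the last
assertion of Theorem~\ref{thm:cyc}.

\paragraph{Simple spectrum.}
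Semisimplicity for points on the unit circle is proved in \cite{ikr}. In our conventions it follows quickly
from Theorem~\ref{thm:cent}.

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
There are no resonant roots, so the joint eigenspaces are one-dimensional. Let $\dagger$ be the antilinear
anti-involution of $\g$ which interchanges $e_\al$ and $f_\al$ for simple $\al$. Extend it by
$x[k]^\dagger=x^\dagger[-k]$ and $u^\dagger=u^{-1}$. Since $|a_i|=1$, the space $V$ has a positive definite
Hermitian form for which $\dagger$ is the adjoint. It suffices to show that the image of $\Ac_\xi$ is closed
under adjoints.

Expand \eqref{univ} in powers of $u^{-1}$ and apply $\Psi_\xi$ with $B=\U(\g[t])$. This gives series
$H_j^\infty(u)$ with commuting coefficients. Under any evaluation map, $H_j(u)$ and $H^\infty_j(u)$ become
expansions of the same rational function. Hence
\[
H_1^\infty(u)+(\rho,\rho)=\sum_b(J_b)_\infty(u)\,(J^b)_\infty(u),\qquad
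x_\infty(u)=\xi(x^0)-\tfrac12x^0-x^--\sum_{k\geqslant1}x[k]\,u^{-k}.
\]
As $\xi$ is imaginary, $x(u)^\dagger=-(x^\dagger)_\infty(u)$, and so
$H_1^\infty(u)+(\rho,\rho)=Q(u)^\dagger$. The centralizer of the coefficients of $Q(u)^\dagger$ in
$\U(\g[t])$ is $\Ac_\xi^\dagger$. It thus contains $\h$ and the coefficients of all $H_j^\infty(u)$. By
Theorem~\ref{thm:cent}, the images of these elements in $\End V$ generate the image of $\Ac_\xi$. That image is
therefore contained in its adjoint, and hence equal to it.
\end{proof}

\paragraph{Resonant twists in type $A$.}
For $\gl_N$ the model has a cyclic symmetry, which removes all exceptions when $N\leqslant 3$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Read indices modulo $N$. The automorphism
\[
\sigma:E_{ij}[k]\mapsto E_{i+1\,j+1}[k+\delta_{iN}-\delta_{jN}]
\]
preserves $\gp$. It takes $E_{ij}(u)$ to $u^{\delta_{iN}-\delta_{jN}}E_{i+1\,j+1}(u)$, formed with the
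cyclically shifted twist $\sigma\xi$. So it takes $Q(u)$ to the corresponding series for $\sigma\xi$, and
$\sigma(\Ac_\xi)=\Ac_{\sigma\xi}$ by Theorem~\ref{thm:cent}. After evaluation at $t=a_i$, the map $\sigma$
becomes conjugation by an element of ${\rm SL}_N$. Hence it is implemented by an invertible operator on $V$,
which takes $V[\mu]$ to $V[\sigma\mu]$.

It is thus enough for the hypothesis of Theorem~\ref{thm:cyc} to hold after a cyclic shift. Resonant roots
satisfy $\re\langle\xi,\al^\vee\rangle>0$, so they lie in some system of positive roots. For $N\leqslant3$
every such system is a cyclic shift of $\De^+$ or of $\De^-$. This proves the first claim.

Now let $N\geqslant4$ and $V=\CC^N\ot(\CC^N)^*$, and for the moment let $\xi=(\xi_1,\dots,\xi_N)$ be arbitrary.
The space $V[0]$ has the basis $w_i=e_i\ot e_i^*$, and $E_{ij}^{(1)}E_{ji}^{(2)}w_j=-w_i$. Put
$\kappa=a_1/(a_2-a_1)$. By \eqref{cur}, the residue of $Q(u)$ at $u=a_1$ acts on $V[0]$ as a scalar plus
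$-2a_1K$, where
\[
Kw_j=\big(\xi_j-\tfrac12\big)\,w_j-\kappa\sum_{i}w_i-\sum_{i>j}w_i .
\]
Let $\sum_iy_iw_i$ be an eigenvector of $K$ with eigenvalue $z$. It is determined by the numbers
$s_i=\kappa(y_1+\dots+y_N)+y_1+\dots+y_i$, $0\leqslant i\leqslant N$, which satisfy
\[
\big(\xi_i-z-\tfrac12\big)\,s_i=\big(\xi_i-z+\tfrac12\big)\,s_{i-1}\quad(1\leqslant i\leqslant N),
\qquad s_N=\frac{a_2}{a_1}\,s_0 .
\]
If at most one of the numbers $\xi_i-z-\frac12$ vanishes, then a single $s_i$ determines all the others. The
same holds if at most one of the numbers $\xi_i-z+\frac12$ vanishes. So all eigenspaces of $K$ are
one-dimensional unless $\xi_i=\xi_j=\xi_k+1=\xi_l+1$ for four distinct indices. These $\xi$ form a closed set of
codimension three.

Outside this set, $1,K,\dots,K^{N-1}$ is a basis of the centralizer of $K$. Each generator $H_{jk}$ depends
polynomially on $\xi$, so it acts there as $\sum_{l<N}c_l(\xi)K^l$ with regular functions $c_l$. By Hartogs'
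theorem the $c_l$ are polynomials, and the equality holds for all $\xi$. Hence the image of $\Ac_\xi$ in
$\End V[0]$ is always $\CC[K]$.

For $\xi=(1,0,1,0,\dots,0)$, both $w_1-w_2$ and $w_3-w_4$ are eigenvectors of $K$ with eigenvalue $1/2$. So
$\CC[K]$ is strictly smaller than its centralizer, and neither $V[0]$ nor its dual is cyclic.
\end{proof}

\section{Spectrum and opers}
\label{sec:op}

We keep $\g$ simple. Let $p_{-1}$ be a principal nilpotent element of the Langlands dual Lie algebra, and let
$p_1,\dots,p_r$ be a homogeneous basis of the directions of the Kostant slice through $p_{-1}$. In the
coordinate $u$, an {\em oper} has a unique representative
\[
\partial_u+p_{-1}+\sum_{j=1}^rv_j(u)\,p_j .
\]
It has a regular singularity at $a$ if $v_j(u)=\sum_{k\leqslant d_j}v_{jk}\,(u-a)^{-k}$ for all $j$. For a
dominant integral weight $\la$, let $I_\la\subset\CC[v_{jk}]$ be the ideal of the equations stating that the
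residue at $a$ is the class of $-\la-\rho$ and that the local monodromy is trivial. This ideal is homogeneous for
the grading $\deg v_{jk}=d_j-k$; see \cite[Sec.~2.3]{ffry}. We use two known facts, which hold for a suitable
choice of the $S_j$ and $p_j$.
\begin{enumerate}[(a)]
\item The Laurent coefficients of the $S_j(u)$ at $a_i$, $i\geqslant 1$, satisfy the equations $I_{\la_i}$ as
operators on $M\ot V$, for every finite-dimensional irreducible $M$; see \cite[Theorem~5.7]{fft} and
\cite[Sec.~2]{r:b}.
\item The quotient of $\CC[v_{jk}]$ by $I_\la$ and all $v_{jk}$ with $k\leqslant0$ has dimension $\dim V_\la$;
see \cite[Corollary~2]{ffry}.
\end{enumerate}
Finite-dimensional modules separate the elements of $\U(\g)$, so (a) also holds for $M=M(\eta)$.

Let $z_j$ be the image of $S_j$ under $x[-m]\mapsto x$. These elements generate the center of $\U(\g)$, and we
write $z_j(\eta)$ for their values on $M(\eta)$. By \eqref{ev}, the function $u^{d_j}S_j(u)$ equals $z_j^{(0)}$ at
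$u=0$ and equals the diagonal image of $z_j$ at $u=\infty$.

Define $\Op(\eta)$ as the scheme of opers on the projective line subject to the following conditions. Each
$u^{d_j}v_j(u)$ is a rational function with no poles, finite or infinite, other than $a_1,\dots,a_n$, and its value
at $0$ is $z_j(\eta)$. At each $a_i$ the oper has a regular singularity and satisfies the equations $I_{\la_i}$.
Thus the oper has regular singularities at $0$ and $\infty$, and its residue at $0$ is fixed by $\eta$. Let
$\Op(\eta,\eta')$ be the closed subscheme on which each $u^{d_j}v_j(u)$ takes the value $z_j(\eta')$ at infinity.

\begin{thm}\label{thm:op}
For every $\eta\in\h^*$, the assignment $v_j(u)\mapsto S_j(u)$ makes $\wt V(\eta)$ the regular representation of
$\CC[\Op(\eta)]$. Moreover:
\begin{enumerate}[\rm(i)]
\item Equip each weight space $V[\mu]$ with the twist $\eta-\mu/2$. The joint eigenvalues of the functions
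$(-u)^{-d_j}H_j(u)$ on the direct sum of these spaces are exactly the points of $\Op(\eta)$. The dimension of each
generalized eigenspace is the multiplicity of the corresponding point.
\item If $\langle\xi-\mu/2,\al^\vee\rangle$ is not a nonzero integer for any root $\al$, then the image of $\Ac_\xi$
in $\End V[\mu]$ is isomorphic to $\CC[\Op(\xi+\mu/2,\,\xi-\mu/2)]$.
\end{enumerate}
\end{thm}

\begin{proof}
By (a), the algebra $\CC[\Op(\eta)]$ maps onto the image of $\Gc$ in $\End\wt V(\eta)$. By Lemma~\ref{lem:whit},
the first claim will follow once we show that $\dim\CC[\Op(\eta)]\leqslant\dim V$.

We argue as in \cite[Lemma~5]{ffry}. Let $v^{(i)}_{jk}$ be the Laurent coefficients at $a_i$. The function
$u^{d_j}v_j(u)$ is determined by its principal parts and its value at $0$. So the $v_{jk}^{(i)}$ with
$1\leqslant k\leqslant d_j$ generate $\CC[\Op(\eta)]$. Filter this algebra by giving them the degrees $d_j-k$. For
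$k\leqslant0$, the coefficient $v^{(i)}_{jk}$ is an affine linear function of the generators with the same index $j$.
Its degree is thus at most $d_j-1<d_j-k$. Hence every homogeneous element of $I_{\la_i}$, with the variables with
$k\leqslant0$ set to zero, vanishes in the associated graded algebra. That algebra is therefore a quotient of the
tensor product of the algebras in (b) for $\la_1,\dots,\la_n$. This gives the required bound.

Part (i) follows from \eqref{gr}, since passing to the associated graded module preserves the joint eigenvalues and
their multiplicities.

For (ii), recall that the elements $w\in W$ for which $w\eta'-\eta'$ lies in the root lattice form the subgroup
generated by the reflections in the roots with $\langle\eta',\al^\vee\rangle$ an integer
\cite[Theorem~3.4]{h}. By hypothesis these reflections fix $\eta'$. So the summand $V'$ in the proof of
Lemma~\ref{lem:ext} is isomorphic to $V(\eta,\eta')$, and the diagonal $z_j$ act on it as the scalars $z_j(\eta')$.
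It is therefore the quotient of $\wt V(\eta)$ by the images of the operators $z_j-z_j(\eta')$. By the first claim,
this quotient is the regular representation of $\CC[\Op(\eta,\eta')]$.
\end{proof}

\end{document}
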